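\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite, hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\st}{\mathrm{star}}

\title{Tur\'an densities of squares in hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of $k$-dimensional faces of the hypercube $Q_n$ is $Q_d$-free if no $d$-dimensional face has all of its $k$-dimensional faces in the family. The Tur\'an density $\pi_k(d)$ is the limit, as $n\to\infty$, of the largest density of such a family. Baber and Talbot conjectured that $\pi_k(3)=3/4$ for each $k\in\{0,1,2\}$. We disprove this conjecture by showing that $\pi_2(3)\geq37/48>0.7708$. Together with an upper bound of Baber, this gives $\pi_2(3)>\pi_0(3)$, so the three densities have no common value at all.

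The proof combines a configuration of $42$ squares in $Q_6$ with a lifting theorem. That theorem also shows that, for $k\geq2$, the extremal density in $Q_n$ is within $O(1/n)$ of $\pi_k(d)$.

In the opposite direction, we improve the upper bound on $\pi_2(3)$ from $5/6$ to $4/5$. Finally, we show that the construction of Baber and Talbot giving $\pi_2(d)\geq1-1/(d-1)^2$ is not optimal for any $d\geq3$.
\end{abstract}

\maketitle

\section{Introduction}
Let $Q_n$ be the $n$-dimensional hypercube, with vertex set $\{0,1\}^n$. A \textit{$k$-face} of $Q_n$ is a word $F\in\{0,1,*\}^n$ with exactly $k$ stars. We identify $F$ with the set of $2^k$ vertices obtained by replacing each star by $0$ or $1$. There are $\binom{n}{k}2^{n-k}$ such faces, and the \textit{density} of a family of $k$-faces is its size divided by this number. The $0$-faces and $1$-faces are the vertices and edges of $Q_n$, and the $2$-faces are called \textit{squares}.

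\begin{definition}
\label{def:turan}
Let $0\leq k<d\leq n$. A family of $k$-faces of $Q_n$ is $Q_d$-free if every $d$-face of $Q_n$ contains a $k$-face that is not in the family. The limit, as $n\to\infty$, of the largest density of a $Q_d$-free family of $k$-faces of $Q_n$ is denoted by $\pi_k(d)$ and called a Tur\'an density.
\end{definition}

The cases $k=0$ and $k=1$ have a long history. Kostochka \cite{Kos} and, independently, Johnson and Entringer \cite{JE} proved that $\pi_0(2)=2/3$, and the study of $\pi_1(2)$ goes back to Erd\H{o}s \cite{Erd}. Ellis, Ivan, and Leader \cite{EIL,EIL2} showed that deleting every $(d+1)$-st layer of vertices is not optimal for $\pi_0(d)$ when $d\geq6$, and Peji\'c \cite{Pej} recently proved that $1-\pi_0(d)\leq12d^22^{-d}$. The problem for general $k$ was raised by Alon, Krech, and Szab\'o \cite{AKS} and studied by \"Ozkahya and Stanton \cite{OS}.

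Our main concern is the case $d=3$. For each $k\in\{0,1,2\}$ there is a simple way to obtain a $Q_3$-free family by deleting about a quarter of the $k$-faces. Call the number of ones in a face its \textit{weight}. For $k=0$, delete the vertices whose weight is divisible by $4$. For $k=1$, delete the edges with an even number of ones on each side of the star \cite{AKS}. For $k=2$, split the coordinates into two equal parts and delete the squares of even weight whose stars lie in the same part \cite{BT}. Baber and Talbot \cite[Conjecture 1.1]{BT} conjectured that all three constructions are asymptotically optimal:
\begin{center}
\textit{$\pi_0(3)=\pi_1(3)=\pi_2(3)=3/4$.}
\end{center}
We show that this conjecture is false.

\begin{theorem}
\label{thm:main}
For every $n\geq3$ there is a $Q_3$-free family of squares of $Q_n$ with density at least $37/48$. In particular, $\pi_2(3)\geq37/48$.
\end{theorem}

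Using flag algebras, Baber \cite[Theorem 2.1]{Bab} proved that $\pi_0(3)\leq0.76900$. Since $37/48=0.77083\ldots$, Theorem \ref{thm:main} implies that
\begin{equation*}
\pi_0(3)<\pi_2(3).
\end{equation*}
Thus the conjecture cannot be repaired by replacing $3/4$ with another constant.

In the proofs it is more convenient to count the deleted faces.

\begin{definition}
\label{def:piercing}
A family $\mathcal{B}$ of $k$-faces of $Q_n$ is $d$-piercing if every $d$-face of $Q_n$ contains a member of $\mathcal{B}$. We write $c_k(n,d)$ for the smallest density of such a family, and $c_k(d)=\lim_{n\to\infty}c_k(n,d)$.
\end{definition}

A family is $d$-piercing exactly when its complement is $Q_d$-free, so $c_k(d)=1-\pi_k(d)$. The sequence $c_k(n,d)$ is non-decreasing in $n$. Hence a sparse piercing family in a small hypercube does not, by itself, give an upper bound on $c_k(d)$. The next theorem says that for $k\geq2$ such a family can be lifted to every dimension at a small explicit cost.

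\begin{theorem}
\label{thm:lift}
Let $2\leq k<d\leq N$ and let $\alpha=N(N-1)\cdots(N-k+1)/N^k$. Then
\begin{equation*}
c_k(N,d)\leq c_k(d)\leq\alpha\cdot c_k(N,d)+\frac{1-\alpha}{d-k+1}.
\end{equation*}
\end{theorem}

As $1-\alpha\leq\binom{k}{2}/N$, it follows that $c_k(N,d)=c_k(d)-O(1/N)$ for fixed $d>k\geq2$. We obtain Theorem \ref{thm:main} by applying Theorem \ref{thm:lift} to a family of $42$ squares in $Q_6$.

As far as we know, the only upper bound on $\pi_2(3)$ stated in the literature is $5/6$. It comes from the counting bound $c_k(d)\geq\bigl(2^{d-k}\binom{d}{k}\bigr)^{-1}$, see \cite[Theorem 2]{OS}. We improve this bound whenever $k=d-1$.

\begin{theorem}
\label{thm:upper}
For every $d\geq2$, we have $\pi_{d-1}(d)\leq1-\frac{1}{2d-1}$. In particular, $\pi_2(3)\leq4/5$.
\end{theorem}

By using $d-1$ parts in place of two, Baber and Talbot \cite{BT} extended their construction for squares to obtain $\pi_2(d)\geq1-1/(d-1)^2$. They view this as the counterpart of the step from Mantel's theorem to Tur\'an's theorem. In contrast with the Tur\'an graph, this construction is never optimal.

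\begin{theorem}
\label{thm:alld}
For every $d\geq3$, we have $\pi_2(d)>1-\frac{1}{(d-1)^2}$.
\end{theorem}

The interest of Theorem \ref{thm:alld} lies in small values of $d$. For large $d$, much stronger bounds follow from \cite{EIL,Pej}, as we explain after its proof.

We describe the lifting construction in Section \ref{sec:construction} and use it to prove Theorem \ref{thm:lift} in Section \ref{sec:prooflift}. The configuration in $Q_6$ and the proof of Theorem \ref{thm:main} are given in Section \ref{sec:proofmain}. Theorems \ref{thm:upper} and \ref{thm:alld} are proved in Sections \ref{sec:upper} and \ref{sec:alld}, respectively. We discuss what remains open in Section \ref{sec:conclusions}.

\section{Piercing families in $Q_n$}
\label{sec:piercing}
We write $[n]=\{1,\dots,n\}$. For a face $F$ of $Q_n$, let $\st(F)\subseteq[n]$ be the set of positions of its stars, and let $w(F)$ be its weight. We also regard the vertex set of $Q_n$ as the vector space $\mathbb{F}_2^n$ with standard basis $e_1,\dots,e_n$. Then
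\begin{equation*}
F=x+\mathrm{span}\{e_i:\,i\in\st(F)\}
\end{equation*}
for every vertex $x\in F$.

\subsection{Construction of a piercing family}
\label{sec:construction}
We split the coordinates into $N$ parts and record the parity of each part. Blow-ups of this kind were used for sets of vertices by Goldwasser and Hansen \cite{GH}. Faces with two stars in one part are degenerate for the blow-up, and we select them by their weight, as in the construction of Baber and Talbot \cite{BT}.

Let $2\leq k<d\leq\min\{n,N\}$, and let $\mathcal{B}$ be a $d$-piercing family of $k$-faces of $Q_N$. Fix a map $\varphi\colon[n]\to[N]$, a vector $z\in\mathbb{F}_2^N$, and an integer $\lambda\in\{0,\dots,d-k\}$. Define $\Phi\colon\mathbb{F}_2^n\to\mathbb{F}_2^N$ by
\begin{equation*}
\Phi(x)=z+\sum_{i=1}^{n}x_i\,e_{\varphi(i)}.
\end{equation*}
A face $F$ of $Q_n$ is \textit{transversal} if $\varphi$ is injective on $\st(F)$. In that case, for any $x\in F$,
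\begin{equation}
\label{eq:image}
\Phi(F)=\Phi(x)+\mathrm{span}\{e_{\varphi(i)}:\,i\in\st(F)\}
\end{equation}
is a face of $Q_N$ of the same dimension as $F$. Let $\mathcal{B}(\varphi,z,\lambda)$ be the family consisting of
\begin{itemize}
\item[(a)] the transversal $k$-faces $S$ of $Q_n$ with $\Phi(S)\in\mathcal{B}$, and
\item[(b)] the non-transversal $k$-faces $S$ of $Q_n$ with $w(S)\equiv\lambda\pmod{d-k+1}$.
\end{itemize}

\begin{lemma}
\label{lem:lift}
For all $\varphi$, $z$, and $\lambda$, the family $\mathcal{B}(\varphi,z,\lambda)$ is $d$-piercing in $Q_n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Let $F$ be a $d$-face of $Q_n$.

\medskip\noindent
\textbf{Case 1:} $F$ is transversal.\\
The $d$-face $\Phi(F)$ of $Q_N$ contains some $S'\in\mathcal{B}$. Choose $x\in F$ with $\Phi(x)\in S'$. Since $\st(S')\subseteq\varphi(\st(F))$, there is a $k$-element set $I\subseteq\st(F)$ with $\varphi(I)=\st(S')$. Then $S=x+\mathrm{span}\{e_i:\,i\in I\}$ is a transversal $k$-face contained in $F$, and $\Phi(S)=S'$ by \eqref{eq:image}. Thus $S$ is of type (a).

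\medskip\noindent
\textbf{Case 2:} $F$ is not transversal.\\
There are distinct $i,j\in\st(F)$ with $\varphi(i)=\varphi(j)$. Since $k\geq2$, we can choose a $k$-element set $I\subseteq\st(F)$ that contains $i$ and $j$. The $k$-faces $S\subseteq F$ with $\st(S)=I$ are all non-transversal. They arise by assigning values to the other $d-k$ stars of $F$, so their weights take each of the values
\begin{equation*}
w(F),\ w(F)+1,\ \dots,\ w(F)+d-k.
\end{equation*}
One of these values is congruent to $\lambda$ modulo $d-k+1$, and so $F$ contains a face of type (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}
\label{sec:prooflift}
The first inequality is the usual monotonicity of Tur\'an-type densities, see, e.g., \cite{OS}. Its short proof is given in the appendix.

\begin{lemma}
\label{lem:mono}
For all $0\leq k<d\leq n$, we have $c_k(n,d)\leq c_k(n+1,d)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
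Lemma \ref{lem:mono} gives $c_k(N,d)\leq c_k(d)$. For the second inequality, let $n\geq d$, and let $\mathcal{B}$ be a $d$-piercing family of $k$-faces of $Q_N$ with density $c_k(N,d)$. Choose $\varphi$, $z$, and $\lambda$ independently and uniformly at random.

Fix a $k$-face $S$ of $Q_n$ and a vertex $x\in S$. The face $S$ is transversal with probability $\alpha$. Conditionally on this event, $\varphi(\st(S))$ is a uniformly random $k$-element subset of $[N]$. Moreover, $\Phi(x)$ is uniformly distributed on $\mathbb{F}_2^N$ for each fixed $\varphi$, because $z$ is. By \eqref{eq:image}, $\Phi(S)$ is then a uniformly random $k$-face of $Q_N$, and it belongs to $\mathcal{B}$ with probability $c_k(N,d)$. Conditionally on $S$ being non-transversal, the congruence in (b) holds with probability $1/(d-k+1)$.

Therefore the expected density of $\mathcal{B}(\varphi,z,\lambda)$ is exactly
\begin{equation*}
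\alpha\cdot c_k(N,d)+\frac{1-\alpha}{d-k+1}.
\end{equation*}
By Lemma \ref{lem:lift}, this number is an upper bound on $c_k(n,d)$. It does not depend on $n$, so it also bounds $c_k(d)$.
\end{proof}

For squares we have $\alpha=(N-1)/N$, and the second inequality of Theorem \ref{thm:lift} becomes
\begin{equation}
\label{eq:squares}
c_2(d)\leq\frac{N-1}{N}\cdot c_2(N,d)+\frac{1}{(d-1)N}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proofmain}
We now construct the family to be lifted. It uses the classical partition of the $15$ pairs in $[6]$ into five perfect matchings:
\begin{equation}
\label{eq:matchings}
\{12,34,56\},\quad\{13,25,46\},\quad\{14,26,35\},\quad\{15,24,36\},\quad\{16,23,45\}.
\end{equation}

\begin{lemma}
\label{lem:42}
There is a $3$-piercing family of $42$ squares in $Q_6$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:42}]
For each matching in \eqref{eq:matchings} and each of the six orderings $(P_*,P_0,P_1)$ of its pairs, take the square with stars on $P_*$, zeros on $P_0$, and ones on $P_1$. Let $\mathcal{B}_1$ be the family of these $30$ squares.

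For each of the six pairs $P$ contained in $\{1,2,3\}$ or in $\{4,5,6\}$, take the two squares that have stars on $P$ and are constant outside $P$. Let $\mathcal{B}_2$ be the family of these $12$ squares.

We claim that $\mathcal{B}_1\cup\mathcal{B}_2$ is $3$-piercing. Let $F$ be a $3$-face of $Q_6$. It has three stars and three fixed coordinates.

\medskip\noindent
\textbf{Case 1:} The three fixed coordinates have the same value $v\in\{0,1\}$.\\
Two of the three stars lie in the same one of the sets $\{1,2,3\}$ and $\{4,5,6\}$. Replacing the third star by $v$ gives a square of $\mathcal{B}_2$ contained in $F$.

\medskip\noindent
\textbf{Case 2:} The three fixed coordinates do not all have the same value.\\
Then two of them, forming a pair $P$, have some value $v$, and the third one, say $a$, has the value $1-v$. Consider the matching in \eqref{eq:matchings} that contains $P$. Its other two pairs partition the set $\{a\}\cup\st(F)$. Hence they are $\{a,b\}$ and $\st(F)\backslash\{b\}$ for some $b\in\st(F)$. Replace the star in position $b$ by $1-v$. The resulting square has the value $v$ on $P$, the value $1-v$ on $\{a,b\}$, and stars on $\st(F)\backslash\{b\}$. It is contained in $F$ and belongs to $\mathcal{B}_1$.
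\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypercube $Q_6$ has $\binom{6}{2}2^4=240$ squares, so Lemma \ref{lem:42} gives $c_2(6,3)\leq42/240=7/40$. By Lemma \ref{lem:mono} and by \eqref{eq:squares} with $N=6$ and $d=3$, for every $n\geq3$ we have
\begin{equation*}
c_2(n,3)\leq c_2(3)\leq\frac{5}{6}\cdot\frac{7}{40}+\frac{1}{12}=\frac{11}{48}.
\end{equation*}
The complement of a smallest $3$-piercing family of squares is therefore $Q_3$-free and has density at least $37/48$.
\end{proof}

\section{An upper bound on $\pi_{d-1}(d)$}
\label{sec:upper}
The proof below is a double counting argument of the type used by Goodman \cite{Goo} for triangles in graphs and by de Caen \cite{dC} for complete hypergraphs. The $2d$ faces of dimension $d-1$ contained in a $d$-face are called its \textit{facets}. Each facet is disjoint from exactly one other facet, and it meets each of the remaining $2d-2$ facets in a $(d-2)$-face.

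\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $n\geq d$, and let $\mathcal{B}$ be a $d$-piercing family of $(d-1)$-faces of $Q_n$ with density $p=c_{d-1}(n,d)$. Note that $p<1$. Call an unordered pair of $(d-1)$-faces \textit{adjacent} if their intersection is a $(d-2)$-face. Call an adjacent pair \textit{mixed} if exactly one of its members is in $\mathcal{B}$. Let $\rho$ be the proportion of adjacent pairs that are mixed, and put $m=n-d+2$.

\medskip
\textit{Claim 1.} We have $\rho\leq\frac{m}{m-1}\cdot2p(1-p)$.

Each $(d-2)$-face $E$ lies in exactly $m$ faces of dimension $d-1$. If $b(E)$ of them are in $\mathcal{B}$, then $b(E)(m-b(E))$ of the $\binom{m}{2}$ adjacent pairs with intersection $E$ are mixed. The average of $b(E)$ is $pm$. Since the function $t\mapsto t(m-t)$ is concave, we get $\rho\leq p(1-p)m^2/\binom{m}{2}$. This proves Claim 1.

\medskip
\textit{Claim 2.} We have $\rho\geq\frac{2(1-p)}{2d-1}$.

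Each adjacent pair lies in exactly one $d$-face, and each $d$-face contains $2d(d-1)$ adjacent pairs. Let $F$ be a $d$-face, and let $f=f(F)$ be the number of its facets in $\mathcal{B}$. As $\mathcal{B}$ is $d$-piercing, $f\geq1$. If $f=1$, then $F$ contains exactly $2d-2$ mixed pairs. If $f\geq2$, then every facet of $F$ outside $\mathcal{B}$ is adjacent to at least one facet of $F$ in $\mathcal{B}$, so $F$ contains at least $2d-f$ mixed pairs. In both cases the number of mixed pairs in $F$ is at least
\begin{equation*}
\frac{2d-2}{2d-1}\cdot(2d-f).
\end{equation*}
The average of $f(F)$ over all $d$-faces is $2dp$. Hence
\begin{equation*}
\rho\geq\frac{2d-2}{2d-1}\cdot\frac{2d(1-p)}{2d(d-1)}=\frac{2(1-p)}{2d-1},
\end{equation*}
which proves Claim 2.

\medskip
Comparing the two claims and dividing by $2(1-p)$, we obtain $p\geq\frac{m-1}{m}\cdot\frac{1}{2d-1}$. Letting $n\to\infty$ gives $c_{d-1}(d)\geq1/(2d-1)$.
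\end{proof}

\section{Piercing larger faces with squares}
\label{sec:alld}
For $d\geq4$ it is enough to lift a family from $Q_{d+1}$. The smallest size of such a family was determined by \"Ozkahya and Stanton \cite[Theorem 4]{OS}. We only need the easy fact that four squares suffice.

\begin{proof}[Proof of Theorem \ref{thm:alld}]
The case $d=3$ follows from Theorem \ref{thm:main}. Let $d\geq4$ and $N=d+1$, and consider the squares
\begin{equation*}
{*}{*}0\cdots0,\qquad{*}{*}1\cdots1,\qquad0\cdots0{*}{*},\qquad1\cdots1{*}{*}
\end{equation*}
of $Q_N$. A $d$-face of $Q_N$ has a single fixed coordinate $i$. It contains one of the first two squares if $i\geq3$, and one of the last two if $i\leq2$. Thus $c_2(N,d)\leq4/\bigl(\binom{N}{2}2^{N-2}\bigr)$, and \eqref{eq:squares} gives
\begin{equation*}
c_2(d)\leq\frac{2^{4-d}}{(d+1)^2}+\frac{1}{d^2-1}.
\end{equation*}
The sequence $2^{4-d}(d-1)^2$ is decreasing for $d\geq4$, so $2^{4-d}(d-1)^2\leq9<2(d+1)$. Consequently,
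\begin{equation*}
c_2(d)<\frac{2}{(d-1)^2(d+1)}+\frac{1}{d^2-1}=\frac{1}{(d-1)^2}.\qedhere
\end{equation*}
\end{proof}

\noindent
\textit{Remark.} Let $H$ be a $(d-2)$-piercing set of vertices of $Q_{n-2}$. The squares of $Q_n$ that become members of $H$ when their two stars are erased form a $d$-piercing family of the same density. Hence $c_2(d)\leq c_0(d-2)$, and the bounds in \cite{EIL,Pej} show that $c_2(d)$ decays exponentially in $d$.

\section{Concluding remarks}
\label{sec:conclusions}
We have shown that $37/48\leq\pi_2(3)\leq4/5$, but we have not determined the exact value. The family in Lemma \ref{lem:42} is as small as possible. Indeed, $Q_5$ has $40$ faces of dimension $3$, and each of its $80$ squares lies in three of them. So at least $14$ squares are needed in $Q_5$, and Lemma \ref{lem:mono} gives $c_2(6,3)\geq c_2(5,3)\geq14/80=7/40$.

By \eqref{eq:squares}, a $3$-piercing family of at most $123$ squares in $Q_7$, or of at most $341$ squares in $Q_8$, would improve Theorem \ref{thm:main}. More generally, both sides of the inequality in Theorem \ref{thm:lift} tend to $c_k(d)$ as $N\to\infty$. Thus, if $\pi_2(3)>37/48$, then a single finite configuration certifies this. Is there such a configuration?

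The cases $k=0$ and $k=1$ of the conjecture of Baber and Talbot remain open. Our construction relies on the fact that a square can have two stars in the same part, and that such squares are rare when there are many parts. Nothing similar is available for vertices or edges, and it would be interesting to know whether $\pi_0(3)$ or $\pi_1(3)$ also exceeds $3/4$.

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:mono}]
Let $\mathcal{B}$ be a $d$-piercing family of $k$-faces of $Q_{n+1}$ with density $c_k(n+1,d)$. Each $n$-face $F$ of $Q_{n+1}$ is a copy of $Q_n$, and the members of $\mathcal{B}$ contained in $F$ form a $d$-piercing family in this copy. Their density in $F$ is therefore at least $c_k(n,d)$. Every $k$-face of $Q_{n+1}$ lies in exactly $n+1-k$ faces of dimension $n$, so the average of these densities over all $F$ equals the density of $\mathcal{B}$. Hence $c_k(n+1,d)\geq c_k(n,d)$.
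\end{proof}

\end{document}
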